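\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\begin{document}

\title{A short proof of the Russo--Viens criterion for zero power variation, and related results}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a centered Gaussian process with stationary increments, whose increment variance $\delta^2$ is increasing and concave, and let $m\geq3$ be odd. A theorem of Russo and Viens states that $X$ has zero $m$th variation if and only if $\delta(r)=o(r^{1/(2m)})$. We prove it for every such $m$ by an elementary two-sided estimate, obtained from a telescoping inequality and a reflection. We also give short proofs of their non-stationary Gaussian criterion and of their theorem on weighted variations, the latter without its coercivity hypotheses. Their extension to Volterra integrals of general martingales is false as stated. We give a counterexample, and prove the extension for conditionally Gaussian martingales.
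\end{abstract}

\textbf{MSC Classification}: 60G15; 60G44; 60H05.

\section{Introduction}

This article gives a simple explanation of why the odd power variations of a Gaussian process vanish exactly above a certain regularity threshold. We first recall where the question comes from.

\subsection{Historical background}

In the calculus via regularization of Russo and Vallois \cite{RVa}, extended to higher orders by Errami and Russo \cite{ER}, the $m$th variation of a process $X$ is the limit of $\eps^{-1}\int_0^T(X_{s+\eps}-X_s)^m\,ds$ as $\eps\to0$. For odd $m$, cancellations can make this limit vanish even for very rough processes. Fractional Brownian motion (fBm) has zero cubic variation exactly when its Hurst parameter exceeds $1/6$, and its symmetric integral then obeys the ordinary chain rule \cite{GNRV,CN}. Russo and Viens \cite{RV} formulated the general criterion
\begin{equation}\label{crit}
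\delta(r)=o\big(r^{1/(2m)}\big)\qquad(r\to0),
\end{equation}
where $\delta(r)$ is the $L^2$ size of an increment over a time $r$. We cite their results by the numbering of the 2014 arXiv version.

\subsection{Specific motivations}

The difficult half of the Gaussian criterion is necessity. The variance of the approximate variation is a positive diagonal term plus a negative off-diagonal term, and one must show that they do not cancel. The argument in \cite{RV} is a computation in five parts, based on multiple Wiener integrals and written for $m=3$ only. It also has a gap, described after the proof of Theorem \ref{stat}. Our aim is a proof which is short, complete, and the same for all $m$.

\subsection{Summary of results and structure of article}

Notation is fixed in Section \ref{DEF}. The main result of \cite{RV} has three parts.

\begin{itemize}
\item For \emph{Gaussian processes with stationary increments}, we prove the equivalence \cite[Theorem 6]{RV} in full, with explicit bounds [Section \ref{GAUSS}, Theorem \ref{stat}]. The only probabilistic tool is Wick's formula.

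\item For \emph{non-stationary Gaussian processes}, we prove the sufficient condition \cite[Theorem 8]{RV} in full [Section \ref{GAUSS}, Theorem \ref{nonstat}].

\item For \emph{martingale-driven processes}, the statement \cite[Theorem 11]{RV} cannot be proved: it fails for $m=3$, even when $d[M]/dt$ is bounded above and below [Section \ref{NGC}, Proposition \ref{counter}]. We prove it for conditionally Gaussian martingales. For general martingales it holds with the exponent $1/m$ in place of $1/(2m)$ [Theorem \ref{mart}].
\end{itemize}

Section \ref{STOCH} treats the application to weighted variations and the It\^o formula \cite[Theorem 15 and Corollary 16]{RV}. The construction of the counterexample and one lemma for Section \ref{STOCH} are in the Appendix. Section \ref{GAUSS} uses neither.

\subsection{Relation with other work}

The upper bounds in Section \ref{GAUSS} are the arguments of \cite{RV}, condensed. The plan of bounding the variance below by a local slope of $\delta^2$, and then summing over scales, is also theirs. Our contribution to the criterion is the lower bound itself; we know of no other proof of necessity in this generality. The closest estimates are those of Marcus and Rosen \cite{MR}, who study integrals of powers of the same covariance for concave $\delta^2$. Their application is to even functions of the increments, where the cancellation problem does not arise.

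The regression used in Section \ref{STOCH} comes from \cite{GNRV}, as it does in \cite{RV}. We replace the ensuing matrix estimates by one projection bound. For the critical regularity, where the limits exist in law, see \cite{HN}. Our counterexample is a fractional martingale in the sense of \cite{HNS}. It exploits the correlation between a martingale and its volatility, which is known to bias odd power variations of semimartingales \cite{KP}.

\section{Definitions}\label{DEF}

Throughout, $m\geq3$ is an odd integer and processes on $[0,T]$ are jointly measurable. The norm and inner product of $L^2(\Omega)$ are $\|\cdot\|$ and $\ip{\cdot}{\cdot}$. The letter $C$ denotes constants which do not depend on $\eps$ or on the time variables. Monotonicity is meant in the wide sense. Put
\[
\delta(s,t)=\|X_t-X_s\|,\qquad\delta(r)=\sup_{0\leq s\leq T-r}\delta(s,s+r).
\]
The increments are \emph{stationary} if $\delta(s,t)=\delta(|t-s|)$. For $0<\eps\leq T/4$, let $L=T-\eps$ and
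\[
\Delta_s=X_{s+\eps}-X_s,\qquad\Theta(s,t)=\ip{\Delta_s}{\Delta_t},\qquad[X,m]_\eps=\frac1\eps\int_0^L\Delta_s^m\,ds.
\]
As in \cite{RV}, $X$ has \emph{zero $m$th variation} if $\|[X,m]_\eps\|\to0$ as $\eps\to0$.

In \cite{RV} the integral runs up to $T$, which requires values of $X$ after $T$. One may freeze $X$ at $T$, or continue it so that the hypotheses persist. In both cases the extra piece is an average of $m$th powers of increments over times at most $\eps$. It tends to $0$ in $L^2(\Omega)$ in every setting below, so the choice is immaterial.

\section{Gaussian case}\label{GAUSS}

Let $\kappa=(2m-1)!!$ be the number of pairings of $2m$ objects.

\begin{lemma}\label{wick}
There are constants $c_1,c_3,\dots,c_m>0$, with $c_m=m!$ and sum $\kappa$, such that for every centered Gaussian pair $(U,V)$,
\[
\E[U^mV^m]=\sum_{k\ \mathrm{odd}}c_k\ip UV^k\big(\|U\|\,\|V\|\big)^{m-k}.
\]
In particular, $|\E[U^mV^m]|\leq\kappa\,(\|U\|\,\|V\|)^{m-1}|\ip UV|$.
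\end{lemma}

\begin{proof}
By Wick's formula \cite[Theorem 1.28]{J}, the expectation is the sum, over all pairings of the $2m$ factors, of the product of the covariances of the pairs. Let $c_k$ count the pairings with exactly $k$ mixed pairs; $m-k$ must be even. The inequality follows from Cauchy--Schwarz.
\end{proof}

\subsection{The case of stationary increments}

\begin{theorem}\label{stat}
Let $X$ be a centered Gaussian process on $[0,T]$ with stationary increments, such that $\varphi=\delta^2$ is increasing and concave. Then, for $0<\eps\leq T/4$,
\begin{equation}\label{two}
\frac{m!\,T}{2^m}\,\frac{(\varphi(2\eps)-\varphi(\eps))^m}{\eps}\ \leq\ \big\|[X,m]_\eps\big\|^2\ \leq\ 2\kappa T\,\frac{\varphi(\eps)^m}{\eps}.
\end{equation}
Moreover, $X$ has zero $m$th variation if and only if $\delta(r)=o(r^{1/(2m)})$.
\end{theorem}

\begin{proof}
\emph{Step 0: setup.} We have $\Theta(s,t)=\rho(|t-s|)$, where
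\[
\rho(u)=\tfrac12\big(\varphi(u+\eps)+\varphi(|u-\eps|)\big)-\varphi(u).
\]
With the weight $w(u)=L-u$, Lemma \ref{wick} gives
\begin{equation}\label{var}
\big\|[X,m]_\eps\big\|^2=\frac2{\eps^2}\sum_{k\ \mathrm{odd}}c_k\,\varphi(\eps)^{m-k}I_k,\qquad I_k=\int_0^Lw\rho^k.
\end{equation}
Set $A(u)=\frac12(\varphi(u+\eps)-\varphi(u))$ and $D(u)=\frac12(\varphi(\eps-u)-\varphi(u))$. Then $A$ is nonnegative and, by concavity, decreasing. Also
\[
\rho=A+D\ \text{ on }[0,\eps],\qquad\rho(u)=A(u)-A(u-\eps)\leq0\ \text{ on }[\eps,L].
\]
Since $\rho\leq\varphi(\eps)$, we get $I_k\leq T\eps\varphi(\eps)^k$ for odd $k$. This is the upper bound in \eqref{two}.

\step{Step 1: telescoping off the diagonal.} For $0\leq y\leq x$ we have $(x-y)^k\leq x^k-y^k$. As $k$ is odd, this gives $\rho(u)^k\geq A(u)^k-A(u-\eps)^k$ on $[\eps,L]$. Since $w$ is nonnegative and decreasing,
\[
\int_\eps^Lw\rho^k\geq\int_\eps^LwA^k-\int_0^LwA^k=-\int_0^\eps wA^k.
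\]
Therefore
\begin{equation}\label{binom}
I_k\geq\int_0^\eps w\big[(A+D)^k-A^k\big]=\sum_{i=1}^k\binom ki\int_0^\eps wA^{k-i}D^i.
\end{equation}

\step{Step 2: reflection on the diagonal.} Every term of this sum is nonnegative. For even $i$ this is clear. For odd $i$, the function $D^i$ is nonnegative on $[0,\eps/2]$ and satisfies $D^i(\eps-u)=-D^i(u)$, while $wA^{k-i}$ is decreasing. Thus $I_k\geq0$ for all odd $k$.

Let $\eta=\varphi(2\eps)-\varphi(\eps)$. By concavity, every chord of $\varphi$ in $[0,\eps]$ has slope at least $\eta/\eps$. So on $[0,\eps]$ we have $|D(u)|\geq\frac\eta2|1-2u/\eps|$, as well as $A\geq A(\eps)=\eta/2$ and $w\geq T/2$. Keeping only the even index $i=m-1$ in \eqref{binom},
\[
I_m\geq m\,\frac T2\Big(\frac\eta2\Big)^m\int_0^\eps\Big(1-\frac{2u}\eps\Big)^{m-1}du=\frac{T\eps}2\Big(\frac\eta2\Big)^m.
\]
The term $k=m$ of \eqref{var} now gives the lower bound in \eqref{two}.

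\step{Step 3: conclusion.} The upper bound shows that \eqref{crit} is sufficient. Conversely, if $X$ has zero $m$th variation, the lower bound gives $\varphi(2\eps)-\varphi(\eps)=o(\eps^{1/m})$. Moreover $\varphi(0+)=0$, because $L\varphi(\eps)=\E\int_0^L\Delta_s^2\,ds\to0$ by continuity of translations in $L^2$. Hence
\[
\varphi(r)=\sum_{n\geq1}\big(\varphi(2^{1-n}r)-\varphi(2^{-n}r)\big)=o(r^{1/m})\sum_{n\geq1}2^{-n/m}=o(r^{1/m}),
\]
which is \eqref{crit}.
\end{proof}

The proof in \cite{RV} seeks its lower bound, for $m=3$, in the term $k=1$, called $J_1$ there. This cannot work. That term equals $9\varphi(\eps)^2\|\eps^{-1}\int_0^L\Delta_s\,ds\|^2$, and $\int_0^L\Delta_s\,ds=\int_0^\eps(X_{L+s}-X_s)\,ds$. It is thus at most $9\varphi(T)\varphi(\eps)^2$, and tends to $0$ whether or not \eqref{crit} holds. The slip is in the last formula of Step 4.4 of that proof.

\subsection{Non-stationary case}

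\begin{theorem}\label{nonstat}
Let $X$ be a centered Gaussian process on $[0,T]$ satisfying \eqref{crit}. Suppose that, off the diagonal, the distribution $\partial_s\partial_t\delta^2(s,t)$ is a measure $\mu$, and that for small $\eps$,
\[
|\mu|\big(\{(s,t):t-s\geq\eps\}\big)\leq C\eps^{1/m-1}.
\]
Then $X$ has zero $m$th variation.
\end{theorem}

\begin{proof}
For $|t-s|\leq2\eps$ we use $|\Theta(s,t)|\leq\delta^2(\eps)$. For $t-s>2\eps$, the number $-2\Theta(s,t)$ is the planar increment of the continuous function $\delta^2$ over $[s,s+\eps]\times[t,t+\eps]$. Its absolute value is at most the $|\mu|$-measure of this square. These squares lie in $\{(x,y):y-x\geq\eps\}$, and a given point is covered for a set of $(s,t)$ of area at most $\eps^2$. By Fubini's theorem,
\begin{equation}\label{L1}
\iint_{[0,L]^2}|\Theta|\leq4T\eps\delta^2(\eps)+C\eps^2\eps^{1/m-1}\leq C\eps^{1+1/m}.
\end{equation}
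Lemma \ref{wick} then gives $\|[X,m]_\eps\|^2\leq C\delta^{2m-2}(\eps)\,\eps^{1/m-1}$, which tends to $0$ by \eqref{crit}.
\end{proof}

\section{Non-Gaussian case}\label{NGC}

Let $X_t=\int_0^TG(t,u)\,dM_u$, where $G$ is deterministic and $M$ is a continuous square-integrable martingale. Write $\Delta G_s(u)=G(s+\eps,u)-G(s,u)$. Given a deterministic $\Gamma\geq0$ and a Brownian motion $W$, let $Z_t=\int_0^T\Gamma(u)G(t,u)\,dW_u$. We assume that $Z$ is well defined, and denote its function $\delta$ by $\delta_Z$. The following two conditions are from \cite{RV}.

\begin{description}
\item[(A)] As measures on $[0,T]^m$, $\ \E\big[d[M](u_1)\cdots d[M](u_m)\big]\leq\prod_{i=1}^m\Gamma^2(u_i)\,du_i$.
\item[(B)] For small $\eps$, $\ \displaystyle\iint_{t-s\geq2\eps}ds\,dt\int_0^T|\Delta G_s\,\Delta G_t|\,\Gamma^2\,du\leq C\eps\,\delta_Z^2(2\eps)$.
\end{description}

Theorem 11 of \cite{RV} asserts that $X$ has zero $m$th variation if (A) and (B) hold and $Z$ satisfies the sufficient conditions of Theorem \ref{stat} or Theorem \ref{nonstat}. The next proposition, proved in the Appendix, refutes this.

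\begin{proposition}\label{counter}
Let $m=3$, $T=1$, $1/6<H<1/3$ and $G(t,u)=(t-u)^{H-1/2}\mathbf 1_{u<t}$. There is a predictable process $\sigma$ with values in $[1/2,3/2]$ such that, for $M=\int\sigma\,dW$ and $\Gamma\equiv3/2$, conditions \emph{(A)} and \emph{(B)} hold, $Z$ satisfies the hypotheses of Theorem \ref{nonstat}, and
\[
\limsup_{\eps\to0}\big|\E\,[X,3]_\eps\big|=\infty.
\]
\end{proposition}

The obstruction appears in the identity $N^3=3\int N^2dN+3\int N\,d[N]$ for $N=\int\Delta G_s\,dM$: the last term need not be centered. Step 3 of the proof in \cite{RV} considers only the iterated integral whose innermost integrator is $d[M]$, and so misses this term. Here are two correct versions. The martingales in (a) are those studied by Ocone \cite{O}; they include $\int\sigma\,dW$ with $\sigma$ independent of $W$.

\begin{theorem}\label{mart}
Under \emph{(A)}, $X$ has zero $m$th variation in each of the following cases.
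\begin{description}
\item[(a)] $\delta_Z(r)=o(r^{1/(2m)})$, \emph{(B)} holds, and, conditionally on the path $[M]$, the process $M-M_0$ is centered Gaussian with covariance $[M](s\wedge t)$.
\item[(b)] $\delta_Z(r)=o(r^{1/m})$.
\end{description}
\end{theorem}

\begin{proof}
In case (a), given $[M]$, the $\Delta_s$ are centered Gaussian with covariances $\int\Delta G_s\Delta G_t\,d[M]$. By Lemma \ref{wick}, the conditional expectation of $\Delta_s^m\Delta_t^m$ is at most
\[
\kappa\Big(\int(\Delta G_s)^2d[M]\int(\Delta G_t)^2d[M]\Big)^{(m-1)/2}\int|\Delta G_s\Delta G_t|\,d[M].
\]
This is a product of $m$ integrals of nonnegative functions against $d[M]$. So (A) gives
\[
\E[\Delta_s^m\Delta_t^m]\leq\kappa\,\delta_Z^{2m-2}(\eps)\int|\Delta G_s\Delta G_t|\,\Gamma^2du.
\]
Bound the last integral by $\delta_Z^2(\eps)$ when $|t-s|<2\eps$, and use (B) elsewhere. We obtain
\[
\|[X,m]_\eps\|^2\leq C\eps^{-1}\delta_Z^{2m-2}(\eps)\big(\delta_Z^2(\eps)+\delta_Z^2(2\eps)\big)\to0.
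\]
In case (b), the Burkholder--Davis--Gundy inequality and (A) give $\E[\Delta_s^{2m}]\leq C\delta_Z^{2m}(\eps)$. Hence $\|[X,m]_\eps\|\leq C\delta_Z^m(\eps)/\eps\to0$.
\end{proof}

By Proposition \ref{counter}, the exponent in (b) cannot be lowered when $m=3$.

\section{Stochastic calculus}\label{STOCH}

We return to Gaussian processes, and set $Y_u=(X_u+X_{u+\eps})/2$. We use the following assumption.

\begin{description}
\item[(C)] $X_0=0$, and for each $x\in[0,T]$ the functions $r\mapsto\delta^2(x,x+r)$ and $r\mapsto\delta^2(x,x-r)$, $r\geq0$, are increasing and concave.
\end{description}

This is the monotonicity and concavity hypothesis of \cite[Theorem 15]{RV}, in the form used in its proof.\footnote{That proof takes $X_0=0$ tacitly. The statement asks that $-\delta^2(u,v)$ be concave in $u<v$, whereas the proof uses concavity of $\delta^2(u,v)$, which is what fBm with $H<1/2$ satisfies. The literal reading gives $\delta^2(T-r,T)\leq Cr$, and condition (ii) there then forces $\delta^2(r)\leq Cr$. In that case the weighted variation trivially has norm $O(\eps^{m/2-1})$.} The further conditions (i), (ii) and (iii) of that theorem are not needed.

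\begin{theorem}\label{weighted}
Let $X$ satisfy \emph{(C)} and the hypotheses of Theorem \ref{nonstat}. For every bounded Borel function $g$,
\[
\lim_{\eps\to0}\Big\|\frac1\eps\int_0^L\Delta_u^m\,g(Y_u)\,du\Big\|=0.
\]
\end{theorem}

\begin{corollary}\label{ito}
Under these hypotheses with $m=3$, for all $f\in C^6(\R)$ and $t\in(0,T]$, the symmetric integral
\[
\int_0^tf'(X_u)\,d^\circ X_u:=\lim_{\eps\to0}\frac1\eps\int_0^t\frac{f'(X_u)+f'(X_{u+\eps})}2\,\Delta_u\,du
\]
exists in probability and equals $f(X_t)-f(X_0)$.
\end{corollary}

Let $P=P_{u,v}$ be the orthogonal projection of $L^2(\Omega)$ onto the span of $Y_u$ and $Y_v$, and put $\Pi(u,v)=\|P\Delta_u\|^2+\|P\Delta_v\|^2$. Let
\[
\mathcal O_\eps=\{(u,v)\in[0,L]^2:u\geq3\eps,\ v-u\geq3\eps\}.
\]
The next lemma is proved in the Appendix.

\begin{lemma}\label{proj}
Under \emph{(C)} and \eqref{crit}, $\iint_{\mathcal O_\eps}\Pi\leq C\eps^{1+1/m}$.
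\end{lemma}

\begin{proof}[Proof of Theorem \ref{weighted}]
Write $\Delta_u=P\Delta_u+R_u$ and $\Delta_v=P\Delta_v+R_v$. The centered Gaussian pair $(R_u,R_v)$ is independent of $(Y_u,Y_v)$. Expand
\[
F(u,v)=\E[\Delta_u^m\Delta_v^m\,g(Y_u)g(Y_v)]
\]
according to the number of projected factors. The term with none is $\E[R_u^mR_v^m]\,\E[g(Y_u)g(Y_v)]$. We bound it by Lemma \ref{wick}, using $|\ip{R_u}{R_v}|\leq|\Theta(u,v)|+\Pi(u,v)$. The terms with exactly one vanish, since they contain a moment of $(R_u,R_v)$ of odd total degree. The terms with at least two are bounded by $C\delta^{2m-2}(\eps)\Pi(u,v)$, by H\"older's inequality. Thus
\[
|F|\leq C\delta^{2m-2}(\eps)\,(|\Theta|+\Pi).
\]
We use this on $\mathcal O_\eps$. The rest of $\{u<v\}$ has area at most $6T\eps$, and there we use $|F|\leq C\delta^{2m}(\eps)$. By \eqref{L1} and Lemma \ref{proj}, $\eps^{-2}\iint|F|\leq C\delta^{2m-2}(\eps)\,\eps^{1/m-1}\to0$.
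\end{proof}

\begin{proof}[Proof of Corollary \ref{ito}]
We follow \cite{GNRV}. By Kolmogorov's criterion, $X$ has a continuous version. We may therefore assume that $f$ has compact support, and integrate only up to $t-\eps$. Taylor's formula at $Y_u$ gives
\[
f(X_{u+\eps})-f(X_u)=\frac{f'(X_u)+f'(X_{u+\eps})}2\Delta_u-\frac{f'''(Y_u)}{12}\Delta_u^3-\frac{f^{(5)}(Y_u)}{480}\Delta_u^5+O(\Delta_u^6).
\]
Integrate and divide by $\eps$. The left side tends to $f(X_t)-f(X_0)$. The hypotheses for $m=3$ imply those for $m=5$, so the cubic and quintic terms tend to $0$ by Theorem \ref{weighted} on $[0,t]$. The remainder has $L^1$ norm $O(\delta^6(\eps)/\eps)=o(1)$.
\end{proof}

\section{Appendix}\label{APP}

\begin{proof}[Proof of Proposition \ref{counter}]
\emph{Step 0: setup.} Let $\alpha=H-1/2\in(-1/3,-1/6)$ and
\[
\psi(x)=(x+1)^\alpha\mathbf 1_{x>-1}-x^\alpha\mathbf 1_{x>0},\qquad\text{so that}\quad\Delta G_s(u)=\eps^\alpha\psi\Big(\frac{s-u}\eps\Big).
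\]
We have $\psi\in L^1(\R)\cap L^3(\R)$, so $K(y)=\int_\R\psi(x)^2\psi(x+y)\,dx$ is continuous. Since $(x-y)^3<x^3-y^3$ for $0<y<x$,
\[
K(0)>\int_0^1x^{3\alpha}dx-\int_0^\infty\big(x^{3\alpha}-(x+1)^{3\alpha}\big)dx=0.
\]
Fix $\theta\in(0,1)$ such that $K>0$ on $[0,\theta]$.

\step{Step 1: the hypotheses.} Condition (A) holds for every $\sigma$ with values in $[1/2,3/2]$. By scaling, $\delta_Z^2(r)$ lies between two positive multiples of $r^{2H}$, so $Z$ satisfies \eqref{crit}. The left side of (B) is at most
\[
C\int_0^1\Big(\int_\R|\Delta G_s(u)|\,ds\Big)^2du=C\eps^{2H+1},
\]
so (B) holds. For $s<t$, the covariance of $Z$ is a multiple of $Q(s,t)=\int_0^sx^\alpha(t-s+x)^\alpha dx$. Hence the density of $\mu$ is a multiple of
\[
\partial_s\partial_tQ=\alpha s^\alpha t^{\alpha-1}-\alpha(\alpha-1)\int_0^sx^\alpha(t-s+x)^{\alpha-2}dx.
\]
The first term is integrable on $\{0<s<t<1\}$, and the second is $O((t-s)^{2\alpha-1})$. Thus $|\mu|(\{t-s\geq\eps\})\leq C\eps^{2\alpha}\leq C\eps^{-2/3}$, as required.

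\step{Step 2: a linear functional of the volatility.} Let $\mathcal B$ be the Banach space of bounded predictable processes, with the essential supremum norm. Take $\sigma=1+\lambda h$ with $h\in\mathcal B$. Then $\Delta_s=U_s+\lambda V_s$, where $U_s=\int\Delta G_s\,dW$ and $V_s=\int h\,\Delta G_s\,dW$. So $\E[X,3]_\eps$ is a polynomial in $\lambda$ of degree at most $3$. By It\^o's formula for $U_s^2$ and the It\^o isometry, its coefficient of $\lambda$ is
\[
\Lambda_\eps(h)=\frac3\eps\int_0^L\E[U_s^2V_s]\,ds=\frac6\eps\int_0^L\!ds\int_0^1\!du\ \Delta G_s(u)^2\ \E\Big[h_u\int_0^u\Delta G_s\,dW\Big].
\]
The first expression shows that $\Lambda_\eps$ is a bounded linear functional on $\mathcal B$.

Test it on $h^\eps_u=\mathbf 1_{[1/3,2/3]}(u)\,\mathrm{sgn}(W_u-W_{u-\theta\eps})$. For $u\in[1/3,2/3]$, Gaussian regression shows that the last expectation equals $\sqrt{2/(\pi\theta\eps)}\int_{u-\theta\eps}^u\Delta G_s(v)\,dv$. Substituting $s=u+\eps x$ and $v=u-\eps y$,
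\[
\Lambda_\eps(h^\eps)=6\sqrt{\frac2{\pi\theta}}\ \eps^{3H-1}\int_{1/3}^{2/3}\!du\int_0^\theta\!dy\int_{-u/\eps}^{(L-u)/\eps}\psi(x)^2\psi(x+y)\,dx.
\]
By dominated convergence, the triple integral tends to $\frac13\int_0^\theta K>0$. Since $3H<1$, the norm of $\Lambda_\eps$ tends to infinity.

\step{Step 3: conclusion.} By the Banach--Steinhaus theorem, there is $h\in\mathcal B$ with $|h|\leq1$ such that the sequence $\Lambda_{1/n}(h)$ is unbounded. A sequence of polynomials of degree at most $3$ which is bounded at four points has bounded coefficients. Hence $\E[X,3]_{1/n}$ is unbounded for all but at most three $\lambda\in[-1/2,1/2]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{proj}]
\emph{Step 0: setup.} Write $d(x,y)=\delta^2(x,y)$ and $\gamma=1/m$. Fix $(u,v)\in\mathcal O_\eps$ and let $r=v-u$. By \eqref{crit} and the triangle inequality, $d(x,y)\leq C|x-y|^\gamma$. By (C), for $x<y<z$,
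\begin{equation}\label{chord}
\frac{y-x}{z-x}\,d(x,z)\leq d(x,y)\leq d(x,z),\qquad\frac{z-y}{z-x}\,d(x,z)\leq d(y,z)\leq d(x,z).
\end{equation}
In particular $d(y,z)\geq(z-y)\,d(0,T)/T$. We may assume $d(0,T)>0$, since otherwise $X=0$.

Let $s\in\{u,v\}$ and $x\notin[s,s+\eps]$, and suppose that the endpoint of $[s,s+\eps]$ farther from $x$ is at distance $\ell\geq3\eps$. Let $\bar d$ be the mean of $d(x,s)$ and $d(x,s+\eps)$. By \eqref{chord}, the larger of these two numbers is at least $\|\Delta_s\|^2$, and the smaller is at least $1-\eps/\ell$ times the larger. So the larger is at most $\frac65\bar d$, and
\begin{equation}\label{ends}
\|\Delta_s\|^2\leq\tfrac65\bar d,\qquad|\ip{\Delta_s}{X_x-Y_s}|=\tfrac12|d(x,s)-d(x,s+\eps)|\leq\eps\bar d/\ell.
\end{equation}

\step{Step 1: a well-conditioned basis.} Put $S=Y_u$, $S'=Y_v-Y_u$, $p=\|\Delta_u\|^2$ and $q=\|\Delta_v\|^2$. Let $a,b,c>0$ be the respective means of $d(0,y)$, $d(y,z)$, $d(0,z)$ over $y\in\{u,u+\eps\}$ and $z\in\{v,v+\eps\}$. Then \eqref{chord} gives $\max(a,b)\leq c\leq a+b$, and \eqref{ends} gives $p\leq\frac65\min(a,b)$ and $q\leq\frac65b$. By the parallelogram law,
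\[
\|S\|^2=a-\frac p4\geq\frac7{10}a,\qquad\|S'\|^2=b-\frac{p+q}4\geq\frac25b,\qquad\|S+S'\|^2=c-\frac q4.
\]
Hence $2|\ip S{S'}|=|c-a-b+p/2|\leq\min(a,b)\leq\sqrt{ab}$. As $(\frac7{10}-\frac1{40})(\frac25-\frac1{40})>\frac14$, it follows that
\[
\|\xi S+\zeta S'\|^2\geq\tfrac1{40}(\xi^2a+\zeta^2b)\qquad(\xi,\zeta\in\R).
\]
For $U\in L^2(\Omega)$, write $PU=\xi S+\zeta S'$ and apply Cauchy--Schwarz to $\|PU\|^2=\xi\ip US+\zeta\ip U{S'}$. This gives
\begin{equation}\label{PU}
\|PU\|^2\leq40\big(\ip US^2/a+\ip U{S'}^2/b\big).
\end{equation}

\step{Step 2: conclusion.} By \eqref{ends} and $X_0=0$,
\[
|\ip{\Delta_u}S|\leq\frac{\eps a}u,\qquad|\ip{\Delta_u}{S'}|,\ |\ip{\Delta_v}{S'}|\leq\frac{\eps b}r,\qquad|\ip{\Delta_v}{S+S'}|\leq\frac{\eps c}v.
\]
We have $u/C\leq a\leq Cu^\gamma$, $b\leq Cr^\gamma$ and $c\leq Cv^\gamma$. In particular $|\ip{\Delta_v}S|\leq C\eps r^{\gamma-1}$. Now \eqref{PU} yields
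\[
\Pi(u,v)\leq C\eps^2\big(u^{\gamma-2}+r^{\gamma-2}+u^{-1}r^{2\gamma-2}\big).
\]
Since $\gamma\leq1/3$, the integral of the right side over $u,r\in[3\eps,T]$ is at most $C\eps^2\big(\eps^{\gamma-1}+\eps^{2\gamma-1}\log(T/\eps)\big)\leq C\eps^{1+\gamma}$.
\end{proof}

\end{document}
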